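\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Ap}[1]{\mathsf{A}_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Renorming and $q$-summable Szlenk index]{A short proof of the renorming theorem for $q$-summable Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey, Fovelle and Lancien characterized the asymptotic smoothness property $\Ap p$ in terms of equivalent norms. We give a short, self-contained proof of their theorem. Each norm is given by an explicit formula, as a weighted maximum over finitely many Szlenk derived sets of the dual ball. The same weights give a short proof that summable Szlenk index is a three-space property.
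\end{abstract}

\maketitle

\section{Introduction}

Asymptotic properties of Banach spaces often enter non-linear geometry through renormings: one expresses the property by the existence of good norms, and then transports these norms along a non-linear equivalence. Knaust, Odell and Schlumprecht \cite{KOS} showed that a separable space with Szlenk index at most $\omega$ has an equivalent asymptotically uniformly smooth norm. Godefroy, Kalton and Lancien \cite{GKL} made this quantitative and applied it to uniform homeomorphisms. Causey \cite{Cq,C35} then studied a finer scale of classes, among them the classes $\Ap p$. Their renorming characterization is due to Causey, Fovelle and Lancien \cite{CFL}, who deduced from it that $\Ap p$ is stable under coarse Lipschitz equivalences. A textbook account of these classes is given in \cite[Chapter 6]{BL}. The aim of this note is to simplify the proof of that characterization.

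\smallskip
Two definitions are needed to state it. Let $X$ be a Banach space, $K\subset X^*$ a weak$^*$-compact set and $\ee\ge 0$. The \emph{Szlenk derived set} $s_\ee(K)$ consists of the points of $K$ all of whose relative weak$^*$-neighborhoods in $K$ have diameter at least $\ee$. It is weak$^*$-compact, and $s_0(K)=K$. Given $1\le q<\infty$, the space $X$ has \emph{$q$-summable Szlenk index with constant $S>0$} if
\[
s_{\ee_1}\ldots s_{\ee_n}(B_{X^*})\neq\varnothing\quad\Longrightarrow\quad \sum_{i=1}^n\ee_i^q\le S^q .
\]
For $q=1$ one speaks of \emph{summable Szlenk index}. Next, write $\cof(X)$ for the family of closed subspaces of finite codimension. The \emph{modulus of asymptotic uniform smoothness} is the non-decreasing function
\[
\rb_X(\sigma)=\sup_{y\in B_X}\ \inf_{E\in\cof(X)}\ \sup_{x\in B_E}\|y+\sigma x\|-1,\qquad \sigma\ge0 .
\]
The modulus of an equivalent norm $|\cdot|$ is written $\rb_{|\cdot|}$. The class $\Ap p$ and weakly null trees are defined in Section \ref{s:prop}. In Section \ref{s:norm} we prove the following result, which is Theorem A of \cite{CFL}.

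\begin{thmAlfa}\label{A}
Let $X$ be a Banach space, $1<p<\infty$ and $\frac1p+\frac1q=1$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $X\in\Ap p$.
\item There is $c>0$ such that, for every weak neighborhood base $D$ at $0$ and every $n\in\nn$, each weakly null tree $(x_t)_{t\in D^{\le n}}$ in $B_X$ has a node $t\in D^n$ with
\[
\Big\|\sum_{i=1}^n a_ix_{t|_i}\Big\|\le c\|a\|_p\quad\text{for all } a\in\ell_p^n .
\]
\item There are $M\ge1$ and $C>0$ such that, for every $\tau\in(0,1]$, some norm $|\cdot|$ on $X$ satisfies $M^{-1}\|\cdot\|\le|\cdot|\le M\|\cdot\|$ and
\[
\rb_{|\cdot|}(\sigma)\le C\sigma^p\quad\text{for all }\sigma\ge\tau .
\]
\item $X$ has $q$-summable Szlenk index.
\end{enumerate}
\end{thmAlfa}

The equivalence of the tree estimates with (iv) goes back to Causey \cite{Cq}. The proof in \cite{CFL} obtains (i)$\Leftrightarrow$(ii) from the determinacy of a game, and then shows (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(ii). Following the pattern of \cite[Section 4]{GKL}, the norm comes from a sequence of sup-inf-sup functionals over trees, which are averaged and then convexified. The other two implications use the duality between asymptotic moduli, the fact that certain derived sets contain a ball, and a stabilization of trees by pruning.

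We go around the cycle in the opposite direction, which makes all of these tools unnecessary. The new step is (iv)$\Rightarrow$(iii). If the numbers $(\ee_i/S)^q$ are restricted to positive multiples of $1/N$, only finitely many iterated derived sets are non-empty. The norm is then
\begin{equation}\label{formula}
|x|_N=\max\Big\{\Big(1+\sum_{i=1}^n\frac{\ee_i^q}{S^q}\Big)|x^*(x)| :\ x^*\in s_{\ee_1}\ldots s_{\ee_n}(B_{X^*})\Big\},
\end{equation}
where the maximum is also over all such sequences $(\ee_i)_{i=1}^n$, $n\ge0$. Its modulus is estimated by a single passage to a weak$^*$-limit. In this direction the remaining implications are routine, and we prove them in full. Beyond compactness, only the Hahn--Banach theorem is used.

Norms have been built from derived sets before, on the dual side; see \cite{L,R,LPR}. The closest model we know for \eqref{formula} is Lancien's renorming of $C(K)$ for $K$ of finite height \cite{L}, recalled in \cite[Section 7]{CFL}. There each point of $K$ is weighted according to its Cantor--Bendixson rank. The limit argument that we apply to \eqref{formula} is modeled on \cite[Proposition 2.6]{GKL}.

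\smallskip
In Section \ref{s:3sp}, the weights in \eqref{formula} are used to reprove the main three-space result of \cite{CFL}, with no separable reduction and no duality for trees.

\begin{thmAlfa}\label{B}
Summable Szlenk index (property $\Ap\infty$) is a three-space property. If a subspace $Y$ of $X$ and the quotient $X/Y$ have it with constants $S_1$ and $S_2$, then $X$ has it with constant $6S_1+9S_2+6S_1S_2$.
\end{thmAlfa}

\section{The properties}\label{s:prop}

Banach spaces are real or complex and need not be separable. Subspaces are closed.

Fix $1<p\le\infty$, $c>0$ and $n\in\nn$. The game $A(c,p,n)$ on $X$ has $n$ turns. At turn $k$, Player I names a weak neighborhood $U_k$ of $0$, and Player II answers with some $x_k\in U_k\cap B_X$. Player I wins when
\[
\Big\|\sum_{i=1}^n a_ix_i\Big\|\le c\|a\|_p\quad\text{for all }a\in\ell_p^n .
\]
We write $X\in\Ap p$ if, for some $c$, Player I has a winning strategy in $A(c,p,n)$ for every $n$. Confining Player I to a neighborhood base changes nothing, since shrinking $U_k$ can only help him.

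Let $D$ be a weak neighborhood base at $0$, directed by reverse inclusion, and put $D^{\le n}=\bigcup_{k=1}^nD^k$. We write $t|_i$ for the first $i$ terms of $t$, and $t\smallfrown U$ for $t$ followed by $U$. A family $(x_t)_{t\in D^{\le n}}$ is a \emph{weakly null tree} if the net $(x_{t\smallfrown U})_{U\in D}$ is weakly null for each $t$ of length less than $n$, including $t=\varnothing$.

\smallskip
It is convenient to express the modulus and the derivation with nets. First,
\begin{equation}\label{rho}
\rb_X(\sigma)=\sup\Big\{\limsup_\alpha\|y+\sigma x_\alpha\|-1 :\ y\in B_X,\ (x_\alpha)\subset B_X\text{ weakly null}\Big\}.
\end{equation}
Indeed, any choice of $x_E\in B_E$, $E\in\cof(X)$, is a weakly null net, which gives ``$\le$''. Conversely, a weakly null net in $B_X$ tends to $0$ in norm in each $X/E$. Its distance to $B_E$ therefore tends to $0$, which gives ``$\ge$''.

Second, the definition of $s_\ee$ immediately gives the following for a weak$^*$-compact set $K$.
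\begin{enumerate}[(S1)]
\item If a net $(x_\alpha^*)$ in $K$ converges weak$^*$ to $x^*$ and $\lim_\alpha\|x_\alpha^*-x^*\|\ge\ee$, then $x^*\in s_\ee(K)$.
\item If $x^*\in s_\ee(K)$, some net $(x_\alpha^*)$ in $K$ converges weak$^*$ to $x^*$ with $\|x_\alpha^*-x^*\|\ge\ee/3$ for all $\alpha$.
\end{enumerate}

We end this section with two standard lemmas. Versions of the first appear in \cite[Section 2]{BrL} and \cite[Section 5]{CFL}. For the second, compare \cite[Lemma 2.5]{GKL}.

\begin{lemma}\label{lift}
Let $Y$ be a subspace of $X$ and let $(u_\alpha^*)$ be a bounded weak$^*$-null net in $X^*$. After passing to a subnet, $r=\lim_\alpha\|u_\alpha^*|_Y\|$ exists and there is a weak$^*$-null net $(v_\alpha^*)$ in $Y^\perp$ with $\limsup_\alpha\|u_\alpha^*-v_\alpha^*\|\le2r$.
\end{lemma}

\begin{proof}
Let $f_\alpha^*\in X^*$ be a norm-preserving extension of $u_\alpha^*|_Y$. Along a subnet, $\|f_\alpha^*\|\to r$ and $f_\alpha^*\to f^*$ weak$^*$. Then $\|f^*\|\le r$ and $f^*\in Y^\perp$. Take $v_\alpha^*=u_\alpha^*-f_\alpha^*+f^*$.
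\end{proof}

\begin{lemma}\label{step}
Let $K\subset X^*$ be weak$^*$-compact, $\ee>0$ and $x^*\in s_\ee(K)$. Let $V$ be a weak$^*$-neighborhood of $x^*$ and $U$ a weak neighborhood of $0$ in $X$. Then $|y^*(x)|>\ee/7$ for some $y^*\in K\cap V$ and $x\in U\cap B_X$.
\end{lemma}

\begin{proof}
Choose $Y\in\cof(X)$ inside $U\cap\ker x^*$. Take $(x_\alpha^*)$ from (S2) and apply Lemma \ref{lift} to $u_\alpha^*=x_\alpha^*-x^*$. Since $Y^\perp$ is finite-dimensional, $\|v_\alpha^*\|\to0$. Hence $\ee/3\le2r=2\lim_\alpha\|x_\alpha^*|_Y\|$. Take $y^*=x_\alpha^*$ with $\alpha$ large, and $x\in B_Y$ almost norming $y^*|_Y$.
\end{proof}

\section{The norms and the equivalences}\label{s:norm}

In the next two propositions, $X$ has $q$-summable Szlenk index with constant $S$, where $1\le q<\infty$, and $N\in\nn$ is fixed.

For a sequence $w=(\ee_1,\ldots,\ee_n)$, put
\[
K_w=s_{\ee_1}\ldots s_{\ee_n}(B_{X^*}),\qquad \mu(w)=\sum_{i=1}^n(\ee_i/S)^q ,
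\]
with $K_\varnothing=B_{X^*}$ and $\mu(\varnothing)=0$. Let $W$ be the set of those $w$, including the empty one, for which $K_w\ne\varnothing$ and each $(\ee_i/S)^q$ is a positive integer multiple of $1/N$. By summability, $\mu\le1$ on $W$. Therefore \emph{$W$ is finite}. Define $h:B_{X^*}\to[0,1]$ by
\[
h(x^*)=\max\{\mu(w):\ w\in W,\ x^*\in K_w\}.
\]

\begin{proposition}\label{height}
If a net $(x_\alpha^*)$ in $B_{X^*}$ converges weak$^*$ to $x^*$, then
\[
\limsup_\alpha\Big(h(x_\alpha^*)+\frac{\|x_\alpha^*-x^*\|^q}{S^q}\Big)\le h(x^*)+\frac1N .
\]
\end{proposition}

\begin{proof}
Pass to a subnet along which the upper limit is a limit and $\|x_\alpha^*-x^*\|\to r$. Since $W$ is finite, we may also assume that a single $w\in W$ satisfies $x_\alpha^*\in K_w$ and $h(x_\alpha^*)=\mu(w)$ for all $\alpha$. Let $\ee$ be the largest number in $[0,r]$ for which $(\ee/S)^q$ is an integer multiple of $1/N$. By (S1), $x^*\in s_\ee(K_w)$. This set is $K_{(\ee)\smallfrown w}$ if $\ee>0$, and $K_w$ if $\ee=0$. In both cases
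\[
h(x^*)\ge\mu(w)+(\ee/S)^q\ge\mu(w)+(r/S)^q-1/N .\qedhere
\]
\end{proof}

Formula \eqref{formula} now reads
\[
|x|_N=\max_{x^*\in B_{X^*}}\big(1+h(x^*)\big)|x^*(x)| .
\]
The maximum is attained, because there are finitely many sets $K_w$ and each is weak$^*$-compact. Clearly $|\cdot|_N$ is a norm and $\|\cdot\|\le|\cdot|_N\le2\|\cdot\|$.

\begin{proposition}\label{norm}
For every $\sigma\ge0$,
\[
\rb_{|\cdot|_N}(\sigma)\le\sup_{r\ge0}\Big(2\sigma r-\frac{r^q}{2S^q}\Big)+\frac1N .
\]
\end{proposition}

\begin{proof}
We use \eqref{rho}. Let $|y|_N\le1$, and let $(x_\alpha)$ be weakly null with $|x_\alpha|_N\le1$. Choose $x_\alpha^*\in B_{X^*}$ with
\[
|y+\sigma x_\alpha|_N=\big(1+h(x_\alpha^*)\big)|x_\alpha^*(y+\sigma x_\alpha)| .
\]
Pass to a subnet along which this quantity tends to its upper limit $L$, and
\[
x_\alpha^*\to x^*\ \text{weak}^*,\qquad \|x_\alpha^*-x^*\|\to r,\qquad h(x_\alpha^*)\to\eta .
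\]
Since $\|x_\alpha\|\le1$ and $x^*(x_\alpha)\to0$, we have $\limsup_\alpha|x_\alpha^*(x_\alpha)|\le r$. Also $|x^*(y)|\le(1+h(x^*))^{-1}$ by the definition of the norm, and $\eta\le h(x^*)-(r/S)^q+1/N$ by Proposition \ref{height}. As $0\le h\le1$, it follows that
\[
L\le\frac{1+\eta}{1+h(x^*)}+2\sigma r\le1-\frac{r^q}{2S^q}+\frac1N+2\sigma r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(iv)$\Rightarrow$(iii). Young's inequality gives $4\sigma r\le(4S\sigma)^p+(r/S)^q$. By Proposition \ref{norm},
\[
\rb_{|\cdot|_N}(\sigma)\le(4S\sigma)^p+1/N\quad\text{for all }\sigma\ge0 .
\]
Taking $N\ge\tau^{-p}$ gives (iii) with $M=2$ and $C=(4S)^p+1$.

\smallskip
(iii)$\Rightarrow$(i). This is the usual iteration of the modulus. We may assume $C\ge1$. Fix $n$, and take the norm given by (iii) for $\tau=(Cn)^{-1/p}$. By monotonicity, $\rb_{|\cdot|}(\sigma)\le C\sigma^p+1/n$ for all $\sigma\ge0$.

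For each finite-dimensional subspace $F$, there is a weak neighborhood $U$ of $0$ such that
\begin{equation}\label{onestep}
|y+bM^{-1}x|\le1+C|b|^p+2/n
\end{equation}
for all $y\in F$ with $|y|\le1$, all scalars $|b|\le1$ and all $x\in U\cap B_X$. Otherwise, choose a counterexample $(y_U,b_U,x_U)$ for every $U$, and pass to a subnet along which $y_U\to y$ in norm and $b_U\to b$. Then $(M^{-1}x_U)$ is weakly null in the unit ball of $|\cdot|$, and \eqref{rho} gives $\rb_{|\cdot|}(|b|)\ge C|b|^p+2/n$, a contradiction.

At turn $k$, Player I names such a $U$ for $F=\operatorname{span}\{x_1,\ldots,x_{k-1}\}$. Once the game is over, take any $a\in\ell_p^n$ with $C\|a\|_p^p\le1$, and put
\[
y_k=M^{-1}\sum_{i=1}^ka_ix_i,\qquad m_k=\prod_{i=1}^k\big(1+C|a_i|^p+2/n\big),
\]
with $y_0=0$ and $m_0=1$. If $|y_{k-1}|\le m_{k-1}$, then \eqref{onestep} with $y=y_{k-1}/m_{k-1}$ and $b=a_k/m_{k-1}$ gives $|y_k|\le m_k$, because $m_{k-1}\ge1$. Hence $|y_n|\le m_n\le e^3$, and so $\|\sum_{i=1}^na_ix_i\|\le e^3M^2$. By homogeneity, Player I wins $A(c,p,n)$ with $c=e^3M^2C^{1/p}$, which does not depend on $n$.

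\smallskip
(i)$\Rightarrow$(ii). Let Player I follow a winning strategy in $A(c,p,n)$, and let Player II walk along the tree, starting from $\varnothing$. When she is at the node $t$ and is given a neighborhood, she moves to a node $t\smallfrown U$ whose vector lies in that neighborhood, and plays this vector. This is possible because the tree is weakly null. Her last node satisfies (ii).

\smallskip
(ii)$\Rightarrow$(iv). Suppose that $s_{\ee_1}\ldots s_{\ee_n}(B_{X^*})\ne\varnothing$. Since $s_0$ is the identity, we may assume that all $\ee_i$ are positive. Put $K_n=B_{X^*}$ and $K_{k-1}=s_{\ee_k}(K_k)$, and pick $x_\varnothing^*\in K_0$. Fix a weak neighborhood base $D$ at $0$. For $1\le k\le n$ and $t=(U_1,\ldots,U_k)\in D^k$, we choose recursively $x_t\in U_k\cap B_X$ and $x_t^*\in K_k$ such that
\begin{equation}\label{branch}
|x_t^*(x_{t|_i})|>\ee_i/7\quad\text{for }1\le i\le k .
\end{equation}
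Suppose this has been done for $t$ of length $k-1$, and let $U\in D$. The set
\[
V=\{y^*\in X^*:\ |y^*(x_{t|_i})|>\ee_i/7\text{ for }1\le i<k\}
\]
is a weak$^*$-neighborhood of $x_t^*\in s_{\ee_k}(K_k)$. So Lemma \ref{step} supplies $x^*_{t\smallfrown U}$ and $x_{t\smallfrown U}$.

The resulting tree is weakly null. Let $t\in D^n$ be given by (ii). By the duality between $\ell_p^n$ and $\ell_q^n$, we have $\|(x_t^*(x_{t|_i}))_{i=1}^n\|_q\le c$. Now \eqref{branch} gives $\sum_{i=1}^n\ee_i^q\le(7c)^q$.
\end{proof}

\begin{remark}\label{infty}
The proof also covers $p=\infty$, $q=1$, if (iii) is read as follows: there are $M\ge1$ and $\sigma_0>0$ such that, for every $\delta>0$, some norm with $M^{-1}\|\cdot\|\le|\cdot|\le M\|\cdot\|$ has $\rb_{|\cdot|}(\sigma_0)\le\delta$. Indeed, Proposition \ref{norm} gives $\rb_{|\cdot|_N}(1/(4S))\le1/N$. In (iii)$\Rightarrow$(i), take $\delta=1/n$, restrict to $|b|\le\sigma_0$ and $\|a\|_\infty\le\sigma_0$, and delete the terms containing $C$. This gives $c=e^2M^2/\sigma_0$. The other two implications are unchanged. In particular, we recover the known fact that $\Ap\infty$ is the class of spaces with summable Szlenk index.
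\end{remark}

\begin{remark}
Any $M>1$ can be prescribed in (iii). For $0<\lambda\le1$, replace the weight $1+h$ by $1+\lambda h$. The new norm lies between $\|\cdot\|$ and $(1+\lambda)\|\cdot\|$, and the same computation bounds its modulus by $\lambda^{1-p}(4S\sigma)^p+1/N$.
\end{remark}

\section{The three-space property}\label{s:3sp}

A property is a \emph{three-space property} if it is inherited by subspaces and quotients, and $X$ has it whenever $Y$ and $X/Y$ do for some subspace $Y$. We identify $(X/Y)^*$ with $Y^\perp$, both for the norm and for the weak$^*$ topology.

The idea of approximating weak$^*$-null increments by increments in $Y^\perp$ is taken from \cite[Section 5]{CFL}. Proposition \ref{height} lets us do this along one finite sequence, on which all the estimates telescope.

\begin{proof}[Proof of Theorem \ref{B}]
Summable Szlenk index passes to quotients because $B_{Y^\perp}\subset B_{X^*}$ and $s_\ee$ preserves inclusions. It passes to subspaces by Remark \ref{infty} and \eqref{rho}.

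Now let $Y$ and $X/Y$ have summable Szlenk index with constants $S_1$ and $S_2$, and suppose that $s_{\ee_1}\ldots s_{\ee_n}(B_{X^*})\ne\varnothing$. Put $K_n=B_{X^*}$ and $K_{k-1}=s_{\ee_k}(K_k)$. Let $R=3+2S_1$ and $0<\delta\le1/(3n)$. Apply Proposition \ref{height} to $Y$ and to $X/Y$, with $q=1$ and $N$ large, and rescale. We get functions $f:B_{Y^*}\to[0,S_1]$ and $g:RB_{Y^\perp}\to[0,RS_2]$ such that each $\varphi\in\{f,g\}$ satisfies
\begin{equation}\label{drop}
\limsup_\alpha\big(\varphi(\xi_\alpha)+\|\xi_\alpha-\xi\|\big)\le\varphi(\xi)+\delta
\end{equation}
whenever $\xi_\alpha\to\xi$ weak$^*$ in its domain.

Start from any $x_0^*\in K_0$ and from $z_0^*=0$. For $1\le k\le n$, we choose $x_k^*\in K_k$ and $z_k^*\in RB_{Y^\perp}$ so that the increments $u_k^*=x_k^*-x_{k-1}^*$ and $v_k^*=z_k^*-z_{k-1}^*$ satisfy
\begin{enumerate}[(a)]
\item $\|u_k^*\|\ge\ee_k/3$;
\item $\|u_k^*-v_k^*\|\le2f(x_{k-1}^*|_Y)-2f(x_k^*|_Y)+3\delta$;
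\item $\|v_k^*\|\le g(z_{k-1}^*)-g(z_k^*)+2\delta$.
\end{enumerate}
At step $k$, take a net $(x_\alpha^*)$ in $K_k$ given by (S2) for $x_{k-1}^*$. Apply Lemma \ref{lift} to $u_\alpha^*=x_\alpha^*-x_{k-1}^*$, and put $z_\alpha^*=z_{k-1}^*+v_\alpha^*$. We check that $(x_\alpha^*,z_\alpha^*)$ can serve as $(x_k^*,z_k^*)$ for all large $\alpha$.

Condition (a) is clear. By \eqref{drop} for $f$, we have $r+\limsup_\alpha f(x_\alpha^*|_Y)\le f(x_{k-1}^*|_Y)+\delta$. Together with $\limsup_\alpha\|u_\alpha^*-v_\alpha^*\|\le2r$, this gives (b) for large $\alpha$. For these $\alpha$, summing (b) over the steps up to $k$ gives
\[
\|x_\alpha^*-x_0^*-z_\alpha^*\|\le2S_1+3k\delta\le2S_1+1,
\]
so $\|z_\alpha^*\|\le R$. Since $z_\alpha^*\to z_{k-1}^*$ weak$^*$, we may now apply \eqref{drop} for $g$, and (c) holds for large $\alpha$.

Finally, adding (a), (b) and (c) over all $k$ yields
\[
\frac13\sum_{k=1}^n\ee_k\le\sum_{k=1}^n\|u_k^*-v_k^*\|+\sum_{k=1}^n\|v_k^*\|\le2S_1+RS_2+5n\delta .
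\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} F.~P. Baudier and G.~Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem{BrL} P.~A.~H. Brooker and G.~Lancien, \emph{Three-space property for asymptotically uniformly smooth renormings}, arXiv:1209.1567.

\bibitem{Cq} R.~M. Causey, \emph{Concerning $q$-summable Szlenk index}, Illinois J. Math. \textbf{62} (2018); arXiv:1801.00033.

\bibitem{C35} R.~M. Causey, \emph{Three and a half asymptotic properties}, arXiv:1805.02747.

\bibitem{CFL} R.~M. Causey, A.~Fovelle and G.~Lancien, \emph{Asymptotic smoothness in Banach spaces, three-space properties and applications}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2110.06710.

\bibitem{GKL} G.~Godefroy, N.~J. Kalton and G.~Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3895--3918.

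\bibitem{KOS} H.~Knaust, E.~Odell and Th.~Schlumprecht, \emph{On asymptotic structure, the Szlenk index and UKK properties in Banach spaces}, Positivity \textbf{3} (1999), 173--199.

\bibitem{L} G.~Lancien, \emph{On uniformly convex and uniformly Kadec--Klee renormings}, Serdica Math. J. \textbf{21} (1995), 1--18.

\bibitem{LPR} G.~Lancien, A.~Proch\'azka and M.~Raja, \emph{Szlenk indices of convex hulls}, J. Funct. Anal. \textbf{272} (2017); arXiv:1504.06997.

\bibitem{R} M.~Raja, \emph{On weak$^*$ uniformly Kadec--Klee renormings}, Bull. London Math. Soc. \textbf{42} (2010), 221--228.

\end{thebibliography}

\end{document}
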